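\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Norm}{\operatorname{N}}
\newcommand{\eps}{\varepsilon}
\title[A counting proof of Tursunbaev's theorem]
{A counting proof of Tursunbaev's theorem on derived subgroups in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short elementary proof of Tursunbaev's theorem that a noncyclic
subgroup of a free group is determined by its derived subgroup. The proof
counts traversals of a single edge in a Schreier graph and applies to all
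ranks and indices at once. It uses neither the Auslander--Lyndon theorems
nor relation modules.
\end{abstract}
\maketitle

\section{Introduction}

Write $H'=[H,H]$ for the derived subgroup of a group $H$. Shpilrain asked
in 1990 whether a noncyclic subgroup $R$ of a free group $F$ has to be
normal once $R'$ is normal in $F$; see \cite[Problem~11.124]{Kourovka} and
\cite[Problem~F15]{KMS}. Behind the question lies a theorem of Auslander
and Lyndon~\cite{AL}, by which $N'\le M'$ forces $N\le M$ for normal
subgroups $N,M$ of a noncyclic free group. This implication can fail when
$N$ is not normal (Dunwoody~\cite{Dun}), but it survives when $M$ is not
normal (Tursunbaev~\cite{T2}).

In September 2026, Tursunbaev~\cite{T1} settled Shpilrain's problem by means
of the following theorem. Our purpose is to give a simpler proof of it.

\begin{theorem}[Tursunbaev]\label{thm:main}
If $H$ and $K$ are subgroups of a free group $F$, of any rank, and
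$H'=K'\ne1$, then $H=K$.
\end{theorem}

\begin{corollary}[Problem F15]\label{cor:F15}
A noncyclic subgroup $R$ of a free group $F$ with $R'\triangleleft F$ is
normal in $F$.
\end{corollary}

\begin{proof}
All conjugates of $R$ have the derived subgroup $R'\ne1$, so by
Theorem~\ref{thm:main} they coincide.
\end{proof}

The proof in \cite{T1} has two cases. Put $D=H'=K'$ and
$E=\langle H,K\rangle$. When $H\cap K\ne D$, it shows that $H$ and $K$ have
finite index in $E$. It then proves them normal in $E$, using the five-term
homology sequence and the structure of the rational relation module, and
applies the Auslander--Lyndon theorem. To exclude $H\cap K=D$, it deduces
from the first case that only finitely many subgroups have derived subgroup
$D$, lets the normalizer of $D$ act on them, and applies a second theorem of
Auslander and Lyndon.

We keep the opening step of that proof: the use of $1$-chains in the
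Schreier graph, the remark that $H\cap K$ is central modulo $D$, and the
count that makes the index finite \cite[Lemmas~3.1 and~4.1]{T1}. These are
reproved below. Everything else is replaced by two short arguments. A
pigeonhole argument rules out $H\cap K=D$ directly
(Lemma~\ref{lem:meet}). Then the count that bounds $N=[E:H]$, carried out
with signs, shows that all exponent sums of elements of $H$ are divisible
by $N$, which gives $N^2\le N$. The only outside facts needed are the
Nielsen--Schreier theorem, that subgroups of free groups are free, and the
usual free basis of the fundamental group of a graph
\cite[\S1.A]{Hatcher}.

Both arguments have antecedents. Lemma~\ref{lem:meet} was suggested by
Mal'cev's description of commuting elements in free soluble
groups~\cite{Malcev} and by the fact that $\Z^2$ has one end. The signed
count is the graph form of Schur's computation of the transfer of a central
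element; compare \cite[\S10.1]{Robinson}. The chains themselves are the flows
of \cite{MRUV,GSU}. The inequality $N^2\le N$ does the job that Schreier's
rank formula does in \cite[Lemma~3.1]{T2} and in the work of Can\c{c}ado,
Coutinho and Spier \cite[\S4]{CCS}. The latter, extending a result of Eon,
recover the deck group of the maximal abelian cover of a finite leafless
graph of rank at least two from the covering graph alone; this is a
geometric counterpart of the finitely generated case of
Theorem~\ref{thm:main}.

\section{Edge counts in Schreier graphs}

Let $E$ be a free group with basis $X$, and let $\eps_x\colon E\to\Z$ be the
exponent sum of the letter $x\in X$. Let $H\le E$. The vertices of the
Schreier graph $\Gamma$ of $H$ are the cosets $Hg$, $g\in E$, and for each
vertex $v$ and each $x\in X$ there is one edge from $v$ to $vx$, labeled $x$.

Given a vertex $v$ and $g\in E$, read a word for $g$ as a path from $v$ to
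$vg$. For an edge $e$, let $\sigma_e(v,g)$ count the passages of this path
through $e$, with sign $+1$ forwards and $-1$ backwards. A cancelling pair of
letters contributes zero, so the choice of word does not matter.
Concatenation of paths gives
\begin{equation}\label{eq:add}
\sigma_e(v,fg)=\sigma_e(v,f)+\sigma_e(vf,g)\qquad(f,g\in E).
\end{equation}
In particular, each $\sigma_e(H,\cdot)$ restricts to a homomorphism
$H\to\Z$, and therefore vanishes on $H'$. On the other hand,
$H=\pi_1(\Gamma,H)$ has a free basis indexed by the edges outside a maximal
tree, and for those edges these homomorphisms are the exponent sums in that
basis. Hence, for $h\in H$,
\begin{equation}\label{eq:kernel}
h\in H'\quad\Longleftrightarrow\quad
\sigma_e(H,h)=0\ \text{ for every edge }e.
\end{equation}
If $fg=dgf$ with $d\in H'$, then $\sigma_e(H,fg)=\sigma_e(H,gf)$ by
\eqref{eq:add} and \eqref{eq:kernel}. Expanding both sides, we get
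\begin{equation}\label{eq:square}
\sigma_e(H,f)+\sigma_e(Hf,g)=\sigma_e(H,g)+\sigma_e(Hg,f)
\qquad\text{whenever } fg\in H'gf.
\end{equation}

\begin{lemma}\label{lem:count}
Let $e$ be an edge labeled $x$, and let $g\in E$ be given by a word of length
$\ell$. Then $\sigma_e(v,g)\ne0$ for at most $\ell$ vertices $v$, and
\[
\sum_v\sigma_e(v,g)=\eps_x(g).
\]
\end{lemma}

\begin{proof}
Each prefix of the word permutes the vertices. So a given occurrence of
$x^{\pm1}$ in the word passes through $e$ for exactly one starting vertex
$v$, and it does so with sign $\pm1$. The other letters never pass through
$e$.
\end{proof}

\begin{lemma}[Central elements]\label{lem:central}
Suppose that $H'\triangleleft E$ and that $c\in H$ has central image in
$E/H'$.
\begin{itemize}
\item[(a)] If $c\notin H'$, then $[E:H]$ is finite.
\item[(b)] If $[E:H]$ is finite, then $\eps_x(c)=[E:H]\,\sigma_e(H,c)$ for
every $x\in X$ and every edge $e$ labeled~$x$.
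\end{itemize}
\end{lemma}

\begin{proof}
Take $f=c$ in \eqref{eq:square}. As $Hc=H$, we find that
$\sigma_e(v,c)=\sigma_e(H,c)$ for all vertices $v=Hg$ and all edges $e$.
If $c\notin H'$, this common value is nonzero for some $e$ by
\eqref{eq:kernel}. Now (a) and (b) follow from the first and second
assertions of Lemma~\ref{lem:count}, respectively.
\end{proof}

\section{The intersection of the two subgroups}

\begin{lemma}\label{lem:meet}
If $H,K\le E$ and $1\ne K'\le H'$, then $H\cap K$ contains an element
outside $K'$.
\end{lemma}

\begin{proof}
Suppose that $H\cap K\le K'$. The group $K$ is free and nonabelian; let $a,b$
be two members of a basis of $K$. They are independent in $K/K'$, so the
vertices
\begin{equation}\label{eq:grid}
Hb^ja^i\qquad(i,j\in\Z)
\end{equation}
of $\Gamma$ are pairwise distinct. Fix words in $X^{\pm1}$ for $a$ and $b$,
write their powers without cancellation, and let $\ell$ be the length of the
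word $a$.

Let $P_n$ be the path that reads $b^\ell$ from $Ha^n$. If $P_n$ and $P_0$
share a vertex, then $Ha^n=Hpq^{-1}$ for two prefixes $p,q$ of $b^\ell$, and
this can happen for only finitely many $n$. Fix $n\ge1$ such that $P_n$ and
$P_0$ have no common vertex.

The path that reads $a^n$ from $H$ starts in the vertex set of $P_0$ and ends
outside it, so it leaves this set once more than it enters. Hence some edge
$e$ with exactly one endpoint on $P_0$ has $\sigma_e(H,a^n)\ne0$. Such an edge
belongs to neither $P_0$ nor $P_n$, so
\[
\sigma_e(H,b^j)=\sigma_e(Ha^n,b^j)=0\qquad(0\le j\le\ell).
\]
Since $K'\le H'$, we may take $f=a^n$ and $g=b^j$ in \eqref{eq:square}.
Together with \eqref{eq:add}, this gives
\[
0\ne\sigma_e(H,a^n)=\sigma_e(Hb^j,a^n)
=\sum_{i=0}^{n-1}\sigma_e(Hb^ja^i,a)\qquad(0\le j\le\ell).
\]
Each of these $\ell+1$ sums has a nonzero term. As the vertices
\eqref{eq:grid} are distinct, $\sigma_e(v,a)\ne0$ for at least $\ell+1$
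vertices $v$, contrary to Lemma~\ref{lem:count}.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $D=H'=K'$ and $E=\langle H,K\rangle$. The group $E$ is free, and a basis
$X$ of it has at least two elements because $D\ne1$. Both $H$ and $K$
normalize $D$ and are abelian modulo $D$. Thus $D\triangleleft E$, and every
element of $H\cap K$ has central image in $E/D$. By Lemma~\ref{lem:meet}, one
of these elements lies outside $D$. Lemma~\ref{lem:central}(a), used for $H$
and for $K$, shows that both have finite index in $E$.

Let $N=[E:H]$, let $h\in H$ and $x\in X$, and let $e$ be an edge labeled $x$
in the Schreier graph of $H$. Since $[E:K]$ is finite, $h^m\in H\cap K$ for
some $m\ge1$. Applying Lemma~\ref{lem:central}(b) to $c=h^m$ and dividing by
$m$, we obtain
\[
\eps_x(h)=N\,\sigma_e(H,h)\equiv0\pmod N.
\]
So, for distinct $x,y\in X$, the subgroup $H$ lies in the kernel of the
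surjective homomorphism
\[
E\longrightarrow(\Z/N\Z)^2,\qquad
g\longmapsto\bigl(\eps_x(g),\eps_y(g)\bigr)\bmod N.
\]
This kernel has index $N^2$, while $H$ has index $N$. Therefore $N^2\le N$,
that is, $H=E$. By symmetry, $K=E$.
\end{proof}

The statement about normalizers in \cite{T1} follows as it does there.

\begin{corollary}[Normalizers]
A noncyclic subgroup $H$ of a free group $F$ satisfies
$\Norm_F(H')=\Norm_F(H)$.
\end{corollary}

\begin{proof}
For $g\in F$, the derived subgroup of $g^{-1}Hg$ is $g^{-1}H'g\ne1$. By
Theorem~\ref{thm:main}, it equals $H'$ exactly when $g^{-1}Hg=H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL}
M.~Auslander, R.\,C.~Lyndon, \emph{Commutator subgroups of free groups},
Amer. J. Math. \textbf{77} (1955), 929--931.

\bibitem{CCS}
F.~Can\c{c}ado, G.~Coutinho, T.\,J.~Spier, \emph{Complete characterization of
graphs with common maximal abelian cover}, preprint, 2026, arXiv:2611.22993.

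\bibitem{Dun}
M.\,J.~Dunwoody, \emph{On verbal subgroups of free groups},
Arch. Math. \textbf{16} (1965), 153--157.

\bibitem{GSU}
F.~Gul, M.~Sohrabi, A.~Ushakov, \emph{Magnus embedding and algorithmic
properties of groups $F/N^{(d)}$}, arXiv:1501.01001.

\bibitem{Hatcher}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{KMS}
I.~Kapovich, A.~Myasnikov, V.~Shpilrain, \emph{Combinatorial Group Theory:
Open Problems on Infinite Groups}, De Gruyter, 2026.

\bibitem{Kourovka}
E.\,I.~Khukhro, V.\,D.~Mazurov (eds.), \emph{Unsolved Problems in Group
Theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem{Malcev}
A.\,I.~Mal'cev, \emph{On free soluble groups},
Soviet Math. Dokl. \textbf{1} (1960), 65--68.

\bibitem{MRUV}
A.~Myasnikov, V.~Roman'kov, A.~Ushakov, A.~Vershik, \emph{The word and
geodesic problems in free solvable groups}, arXiv:0807.1032.

\bibitem{Robinson}
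D.\,J.\,S.~Robinson, \emph{A Course in the Theory of Groups}, 2nd ed.,
Springer, 1996.

\bibitem{T1}
A.~Tursunbaev, \emph{Subgroups of free groups with the same derived
subgroup}, preprint, 2026, arXiv:2609.06755.

\bibitem{T2}
A.~Tursunbaev, \emph{A one-sided Auslander--Lyndon theorem}, preprint, 2026,
arXiv:2610.00804.

\end{thebibliography}
\end{document}
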